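\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GX}{\mathcal{G}\!X}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\step}[2]{\par\medskip\noindent{\em Step #1: #2}\par\medskip}

\title[Strong factorizations and $\C^*$-actions]{Strong factorizations of birational\\ transformations via $\C^*$-actions}
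\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong factorization conjecture, in every dimension, for birational maps realized by equalized $\C^*$-actions of criticality three, and for compositions of two maps with equisingular resolutions. We show that a smooth space of broken orbits gives a strong factorization, whereas a smooth Chow quotient need not. For arbitrary birational maps we prove the conjecture up to cutting and pasting, and at the level of Chow motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A birational map of smooth projective surfaces is a sequence of blowups of points followed by a sequence of blowdowns. In 1964 Hironaka \cite{Hir} asked whether the same holds in every dimension, with smooth centers in place of points. An affirmative answer is known as the \emph{strong factorization conjecture}; its toric case is due to Oda.

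If blowups and blowdowns may alternate, a factorization always exists. This is the weak factorization theorem \cite{AKMW}, whose proof rests on W{\l}odarczyk's description of birational maps by $\C^*$-actions \cite{Wlo}. Much less is known about the strong form. Karu completed its proof along a valuation \cite{Karu}, and Adiprasito and Pak proved the toric version with weighted blowups \cite{AP}. Very recently Tschinkel and Zhang proved Oda's conjecture in dimension three, and deduced strong factorization for threefolds \cite{TZ}.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} call a variety with a $\C^*$-action a \emph{geometric realization} of the birational map between its two extremal quotients. They construct smooth equalized realizations of criticality three for bispecial transformations, which are resolved by one smooth blowup on each side. They also suggest that the Chow quotient of a realization, when smooth, should provide a strong factorization. This is what happens for the inversion of matrices \cite{MMW,Th2}. The structure and smoothness of Chow quotients are studied further in \cite{Chow}.

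The difficulty already appears in criticality three. Take two smooth curves $A,B$ in a threefold $M$, and blow up $M\times\PP^1$ along $A\times\{0\}$ and $B\times\{\infty\}$. The natural $\C^*$-action on the resulting fourfold has geometric quotients
\[
\Bl_AM\longrightarrow M\longleftarrow \Bl_BM .
\]
If the curves meet, the fiber product of these two maps is singular. A strong factorization exists nevertheless. One separates the curves by blowing up their common points repeatedly, and each of these blowups lifts to a smooth blowup of $\Bl_AM$ and of $\Bl_BM$. In this paper we determine a class of modifications to which this procedure applies, and we examine the suggestion above. We do not prove the full conjecture, which remains open in dimension at least four.

\medskip
\noindent{\bf Outline.} Section \ref{sec:prelim} collects the facts we need on blowups and $\C^*$-actions. In Section \ref{sec:broken} we compare the Chow quotient with the inverse limit of all the GIT quotients, whose points are the broken orbits (Theorems \ref{thm:broken} and \ref{thm:chow}).

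\begin{theorem*}
If the space of broken orbits of an equalized $\C^*$-action on a smooth projective variety is smooth, then it is an iterated blowup, with smooth centers, of every geometric quotient. The corresponding statement for the normalized Chow quotient is false.
\end{theorem*}

Section \ref{sec:strong} contains our main result (Theorem \ref{thm:main} and Corollary \ref{cor:three}). It concerns sequences of smooth blowups that we call \emph{equisingular}: each center is transversal to the fibers of the earlier exceptional divisors. A single blowup is equisingular, and so is the classical construction of complete collineations.

\begin{theorem*}
Any two equisingular iterated blowups of a smooth projective variety, in arbitrary relative position, have a common iterated blowup. In particular, every birational map with a smooth equalized geometric realization of criticality at most three has a strong factorization.
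\end{theorem*}

For subvarieties that intersect cleanly, common blowups are provided by wonderful models \cite{Li}, and for two torus-invariant centers by the elementary moves of \cite{DK}. Here nothing is assumed on the intersections, which may be singular and nonreduced.

Finally, in Section \ref{sec:all} we treat all birational maps, with a weaker conclusion (Theorem \ref{thm:piecewise}).

\begin{theorem*}
Every birational map of smooth projective varieties extends to a piecewise isomorphism between suitable iterated blowups of its source and target. These blowups can be chosen to have isomorphic integral Chow motives.
\end{theorem*}

Thus no counterexample to the conjecture can be detected by comparing the classes of the blowups in the Grothendieck ring of varieties, or their motives.

\section{Blowups and $\C^*$-actions}\label{sec:prelim}

We work over $\C$. A \emph{center} in a smooth variety is a smooth, closed, nowhere dense subscheme. It may be empty or disconnected, and it may have divisorial components. An \emph{iterated blowup} is a composition of blowups along centers. A \emph{strong factorization} of $\psi:M_-\dashrightarrow M_+$ is a pair of iterated blowups $M_-\leftarrow Z\to M_+$ inducing $\psi$.

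\subsection{Transversality}
Two morphisms $f:P\to M$ and $g:Q\to M$ of smooth varieties are \emph{transversal} if the images of $df_p$ and $dg_q$ span the tangent space of $M$ whenever $f(p)=g(q)$. In that case $P\times_MQ$ is smooth.

\begin{lemma}\label{lem:trans}
Let $A\subset M$ be a center, with blowup $\pi:\Bl_AM\to M$.
\begin{enumerate}
\item[(a)] If $f$ is transversal to $A$, then it is transversal to $\pi$, and $P\times_M\Bl_AM$ is the blowup of $P$ along the center $f^{-1}(A)$.
\item[(b)] If $f$ is transversal to $\pi$ and $A$ has no divisorial component, then $f$ is transversal to $A$.
\item[(c)] Assume that $f$ and $g$ are transversal, and let $h:R\to Q$ be a morphism with $R$ smooth. Then $P\times_MQ\to Q$ is transversal to $h$ if and only if $f$ is transversal to $g\circ h$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the point of $\Bl_AM$ given by a normal direction $v$ at $x\in A$, the image of $d\pi$ is $T_xA+\C v$. This gives the first claim of (a). The second holds because local coordinates defining $A$ pull back to part of a coordinate system on $P$.

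For (b), let $I$ be the image of $df_p$ in the normal space $N$ of $A$ at $f(p)$. We know that $I+\C v=N$ for every nonzero $v\in N$. Since $\dim N\geq2$, this forces $I=N$.

For (c), note that $dg$ identifies the cokernel of the differential of $P\times_MQ\to Q$ at $(p,q)$ with the cokernel of $df_p$.
\end{proof}

\subsection{Nested centers}
The following commutation rule is classical (cf.\ \cite{Li}).

\begin{lemma}\label{lem:nested}
Let $S\subset A$ be centers in $M$, and let $\pi$ be the blowup of $A$. Let $M'=\Bl_SM$, with exceptional divisor $E$. Let $A'\subset M'$ be the strict transform of $A$, where components contained in $S$ are discarded. Then $A'$ and $\pi^{-1}(S)$ are centers,
\[
\cI_A\cdot\cO_{M'}=\cI_{A'}\cdot\cO_{M'}(-E),\qquad \Bl_{A'}M'\simeq\Bl_{\pi^{-1}(S)}\Bl_AM ,
\]
and each fiber of the exceptional divisor over $A'$ maps isomorphically onto a fiber of $\pi$ over $A$.
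\end{lemma}

\begin{proof}
Choose local coordinates in which $A$ is given by $t_1=\dots=t_c=0$, and $S$ by the vanishing of these and possibly further coordinates. If $e$ is a local equation of $E$, then $A'$ is smooth and defined by $t_1/e,\dots,t_c/e$. This proves the first formula. It also proves the last claim, since $[t_1/e:\dots:t_c/e]=[t_1:\dots:t_c]$. The scheme $\pi^{-1}(S)$ is a projective bundle over $S$, and both sides of the second formula are the blowup of the ideal $\cI_S\cI_A$.
\end{proof}

\subsection{Separation}
We use Hironaka's theorem in the form of order reduction for ideals with marking one \cite[Theorem~3.69]{Kol}. Let $\cI$ be an ideal on a smooth variety, nonzero on every component. Then $\cI$ becomes the unit ideal after finitely many steps of the following kind: blow up a center contained in the zero set of $\cI$, with exceptional divisor $E$, and replace $\cI$ by $\cI\cdot\cO(E)$.

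\begin{lemma}\label{lem:sep}
Let $A,B$ be centers in a smooth variety $U$. There is a finite sequence of blowups, each with center contained in the intersection of the strict transforms of $A$ and $B$, after which these strict transforms are disjoint.
\end{lemma}

\begin{proof}
First blow up the components of $A$ contained in $B$. Now $\cI=\cI_B\cdot\cO_A$ is nonzero on every component of $A$. Apply order reduction to $\cI$ on $A$, and blow up the same centers in the ambient variety. By Lemma \ref{lem:nested}, at every stage the transform of $\cI$ is the ideal of the intersection of the two strict transforms.
\end{proof}

\subsection{Geometric quotients}
We follow the terminology of \cite{ORSW}. Let $X$ be a smooth projective variety of dimension $n+1$ with a nontrivial $\C^*$-action. We assume that the action is \emph{equalized}: all weights on the normal bundles of the fixed components are $\pm1$. A linearized ample line bundle has weights $a_0<\dots<a_r$ on the fixed components. The least value of $r$, as the ample bundle varies, is the \emph{criticality} of the action.

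Each interval $(a_{i-1},a_i)$ determines a smooth projective geometric quotient $\GX_i$ of dimension $n$. We say that $X$ is a \emph{geometric realization} of the natural birational map $\psi:\GX_1\dashrightarrow\GX_r$.

For $1\leq i<r$, let $W_i$ be the fiber product of $\GX_i$ and $\GX_{i+1}$ over the GIT quotient at $a_i$. Since the action is equalized, both projections
\[
\GX_i\xleftarrow{\ p_i\ }W_i\xrightarrow{\ q_i\ }\GX_{i+1}
\]
are blowups along smooth centers \cite[Sections~1 and~4]{Th1}. We discard the divisorial components of these centers, which does not change the maps.

\subsection{Broken orbits}
Set $\cB(i,i)=\GX_i$, and for $i<j$ define the scheme
\[
\cB(i,j)=W_i\times_{\GX_{i+1}}W_{i+1}\times_{\GX_{i+2}}\dots\times_{\GX_{j-1}}W_{j-1}.
\]
We call $\cB=\cB(1,r)$ the \emph{space of broken orbits}. It is the inverse limit of the GIT quotients, and its points are the chains of orbit closures joining the sink and the source. It may be reducible. The normalization of its main component is the normalized Chow quotient \cite{BHK}.

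\section{Broken orbits and Chow quotients}\label{sec:broken}

The smoothness of the whole scheme $\cB$ is a transversality condition on the action, in the spirit of the Morse--Smale condition.

\begin{theorem}\label{thm:broken}
Assume that $\cB$ is smooth. Then every $\cB(i,j)$ is smooth, and the projections
\[
\cB(i,j+1)\to\cB(i,j),\qquad \cB(i-1,j)\to\cB(i,j)
\]
are blowups along centers. In particular $\cB$ is an iterated blowup of every geometric quotient, and it gives a strong factorization of $\psi$.
\end{theorem}

\begin{proof}
We may assume $r\geq3$. The projections are base changes of $p_j$ and $q_{i-1}$, so they are proper and surjective, with connected fibers. Hence $\cB$ is connected, and therefore irreducible. The map $\cB\to\GX_1$ is an isomorphism over a dense open set, so $\dim\cB=n$.

Locally, $\cB$ is defined in $W_1\times\dots\times W_{r-1}$ by $n(r-2)$ equations, which is its codimension. Their differentials are therefore independent at every point of $\cB$. For $i<j$, the scheme $\cB(i,j)$ is defined in $W_i\times\dots\times W_{j-1}$ by a subset of these equations. As $\cB\to\cB(i,j)$ is surjective, this subset has independent differentials at every point of $\cB(i,j)$. Thus $\cB(i,j)$ is smooth.

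The independence of the equations of $\cB(i,j+1)$ now says that $\cB(i,j)\to\GX_j$ is transversal to $p_j$. By Lemma \ref{lem:trans}(b) it is transversal to the center of $p_j$. By Lemma \ref{lem:trans}(a), the map $\cB(i,j+1)\to\cB(i,j)$ is a blowup along a center. The other projection is treated symmetrically.
\end{proof}

It is not enough that the main component be smooth. The example below uses a monomial obstruction to factorization of the kind that goes back to Sally \cite{Sally}.

\begin{theorem}\label{thm:chow}
There is a smooth projective toric fourfold with an equalized $\C^*$-action whose normalized Chow quotient is smooth, but is not an iterated blowup of one of the two extremal quotients.
\end{theorem}

\begin{proof}
Let $\Sigma_0$ be the fan of $\PP^3$, with rays $e_1,e_2,e_3$ and $-e_1-e_2-e_3$. Let $x_1,x_2,x_3$ be the dual coordinates. Let $\Sigma_-$ be the star subdivision of $\Sigma_0$ at $\langle e_1,e_2\rangle$, and let $M_-$ be its toric variety.

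\step{1}{An iterated blowup $M_+$ of $\PP^3$ dominating $M_-$.}

Consider the unimodular cone $\tau=\langle(2,2,1),(2,1,1),(3,0,1)\rangle$. The values of $x_1,x_2,x_3$ on its generators form the rows
\[
(2,2,3),\qquad(2,1,0),\qquad(1,1,1).
\]
Star subdividing a two-dimensional face of a cone containing $\tau$, and passing to a half that still contains $\tau$, subtracts one row from another. Subtract the third row twice from the first, then the first from the third, the third from the second, and the second from the third. All entries remain nonnegative, and the final rows are $(0,0,1)$, $(1,0,0)$, $(0,1,0)$. So five star subdivisions of $\Sigma_0$ produce a fan containing $\tau$.

Set $\ell=x_1-x_2$, and call a cone $\langle u,v\rangle$ of the fan \emph{mixed} if $\ell(u)>0>\ell(v)$. Subdivide a mixed cone for which $\ell(u)-\ell(v)$ is maximal. All the new mixed cones have a smaller value of this difference, so repeating this operation eliminates the mixed cones. We obtain smooth fans $\Sigma_0,\dots,\Sigma_t$, each a star subdivision of the preceding one, such that $\Sigma_t$ refines $\Sigma_-$. Since $\ell\geq0$ on $\tau$, we still have $\tau\in\Sigma_t$. Let $M_+$ be the toric variety of $\Sigma_t$.

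\step{2}{The morphism $M_+\to M_-$ is not an iterated blowup.}

Suppose that it is. Each center is the image of an exceptional divisor of $M_+$, and these are torus-invariant. By induction all the blowups are star subdivisions.

The cone $\tau$ is properly contained in $\sigma=\langle e_1,e_1+e_2,e_3\rangle\in\Sigma_-$, whose coordinates are $x_1-x_2$, $x_2$, $x_3$. On each piece of the first subdivision affecting $\sigma$, one of these coordinates is bounded above by another. However, their values on the generators of $\tau$ are
\[
(0,1,3),\qquad(2,1,0),\qquad(1,1,1),
\]
and no two of these rows are comparable. This is a contradiction.

\step{3}{The realization and its Chow quotient.}

In $\PP^3\times\PP^1$, blow up the center of $M_-\to\PP^3$ inside $\PP^3\times\{0\}$. Then blow up the centers of $M_+\to\PP^3$ inside the successive strict transforms of $\PP^3\times\{\infty\}$. The result $X$ is a smooth projective toric fourfold. Let $\C^*$ act through $s=(0,0,0,1)$. The extremal quotients are the divisors of the rays $\pm s$, which are $M_\pm$.

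Each blowup introduces a ray $p=\pm s+u+v$, and the new maximal cones contain either $\pm s$ or all of $p,u,v$. The latter are never subdivided again. So in every maximal cone the coordinates of $s$ are $0$ or $\pm1$, and the action is equalized.

The same description shows that every cone of $X$ projects along $s$ onto a cone of one of the fans $\Sigma_-,\Sigma_0,\dots,\Sigma_t$, and that all cones of $\Sigma_t$ occur. By \cite{KSZ}, the fan of the normalized Chow quotient is the coarsest common refinement of these projections, namely $\Sigma_t$. The normalized Chow quotient is therefore $M_+$, and Step 2 concludes the proof.
\end{proof}

\section{Constructing strong factorizations}\label{sec:strong}

We now allow $\cB$ to be singular. The following class of iterated blowups is stable under the operations needed to separate two of its members.

\begin{definition}\label{def:equi}
Let $M_k\to\dots\to M_0=M$ be an iterated blowup, where $\pi_j:M_{j+1}\to M_j$ has center $A_j$. We call it \emph{equisingular} if, for all $i<j$ and all $a\in A_i$, the natural map $A_j\to M_{i+1}$ is transversal to the fiber $\pi_i^{-1}(a)$.
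\end{definition}

For a single blowup the condition is empty.

\begin{example}\label{ex:coll}
Blow up $\PP(\Mat_m)$ along the locus of matrices of rank one, then along the strict transform of the locus of rank at most two, and so on. This sequence is equisingular. Indeed, on the chart where a given entry is nonzero, taking the Schur complement identifies $\PP(\Mat_m)$ with $\C^{2m-2}\times\Mat_{m-1}$, compatibly with the rank loci. The first blowup is then locally the product of a smooth variety with $\PP(\Mat_{m-1})$. The exceptional fibers are copies of the second factor, and the later centers are pulled back from that factor. The claim follows by induction on $m$.

The resulting space of complete collineations resolves the inversion of matrices, and it is obtained in the same way from the target \cite{Vain,Th2}.
\end{example}

\begin{setup}\label{set:main}
Let $M$ be a smooth projective variety. We fix two equisingular iterated blowups
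\[
M_k\to\dots\to M_0=M,\qquad N_l\to\dots\to N_0=M,
\]
with centers $A_i\subset M_i$ and $B_j\subset N_j$. We denote by $Z_i\subset M$ the union of the images of $A_0,\dots,A_i$, and by $T_j\subset M$ the union of the images of $B_0,\dots,B_j$. We set $Z_{-1}=T_{-1}=\emptyset$.
\end{setup}

The map $M_i\to M$ is an isomorphism over $M\setminus Z_{i-1}$. It identifies $Z_i\setminus Z_{i-1}$ with an open subset of $A_i$, so $Z_i\setminus Z_{i-1}$ is a center in $M\setminus Z_{i-1}$. The same applies to the sets $T_j$.

\begin{theorem}\label{thm:main}
In Setup \ref{set:main}, the birational map $M_k\dashrightarrow N_l$ has a strong factorization.
\end{theorem}

\begin{proof}
We will blow up $M$, transporting both sequences along the way, until their centers lie over disjoint subsets.

\step{1}{Transporting a sequence along a blowup.}

Let $S$ be a center of $M$ contained in $Z_i\setminus Z_{i-1}$, and set $M'=\Bl_SM$. We construct an iterated blowup $M'_k\to\dots\to M'_0=M'$, with centers $A'_j$, such that every $M'_j$ is a blowup of $M_j$ along a center.

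For $j\leq i$ the center $S$ lifts isomorphically to $M_j$, and we set $M'_j=\Bl_SM_j$. For $j<i$ the center $A_j$ is disjoint from $S$, and we take $A'_j=A_j$. In $M_i$ we have $S\subset A_i$, and we let $A'_i$ be the strict transform of $A_i$. By Lemma \ref{lem:nested},
\[
M'_{i+1}:=\Bl_{A'_i}M'_i\simeq\Bl_{\widetilde S}M_{i+1},\qquad \widetilde S=\pi_i^{-1}(S).
\]
Denote this blowup by $\beta:M'_{i+1}\to M_{i+1}$.

The center $\widetilde S$ is a union of fibers of $\pi_i$. By equisingularity, $A_j\to M_{i+1}$ is transversal to $\widetilde S$ for every $j>i$. The same holds for $M_j\to M_{i+1}$, by induction on $j$: the map $\pi_j$ is an isomorphism away from $A_j$, and over $A_j$ the image of its differential contains the tangent space of $A_j$. For $j>i$ we define
\[
M'_j=M_j\times_{M_{i+1}}M'_{i+1},\qquad A'_j=A_j\times_{M_{i+1}}M'_{i+1}.
\]
By Lemma \ref{lem:trans}(a), both $M_j$ and $A_j$ are transversal to $\beta$, and $M'_j\to M_j$ is a blowup along a center. By Lemma \ref{lem:trans}(c), the map $M'_j\to M_j$ is transversal to $A_j$, whose preimage is $A'_j$. Applying Lemma \ref{lem:trans}(a) again, we get
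\[
M'_{j+1}=M'_j\times_{M_j}M_{j+1}=\Bl_{A'_j}M'_j .
\]
This completes the construction.

Let $Z'_j\subset M'$ be the sets associated with the new sequence. Since $A'_j$ maps into $A_j$, we have:
\begin{enumerate}
\item[(i)] $Z'_j$ is contained in the preimage of $Z_j$, with equality for $j<i$;
\item[(ii)] away from $Z'_{i-1}$, the set $Z'_i$ is the strict transform of $Z_i$.
\end{enumerate}

\step{2}{The new sequence is equisingular.}

Let $h<j$, and let $F'\subset M'_{h+1}$ be the fiber over a point of $A'_h$. We must show that $A'_j\to M'_{h+1}$ is transversal to $F'$.

If $h<i$, then $F'$ lies over $Z_{i-1}\subset M\setminus S$. Over this open set the two sequences coincide, so there is nothing to prove.

If $h\geq i$, then $F'$ maps isomorphically onto a fiber $F$ of $\pi_h$ over a point of $A_h$. For $h=i$ this is Lemma \ref{lem:nested}, and for $h>i$ it holds by base change. Moreover
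\[
A'_j=A_j\times_{M_{h+1}}M'_{h+1}.
\]
This fiber product is transversal by Lemma \ref{lem:trans}(c), because $\beta$ is transversal to both $M_{h+1}$ and $A_j$. By the same lemma, $A'_j\to M'_{h+1}$ is transversal to $F'$ if and only if $A_j\to M_{h+1}$ is transversal to $F$. The latter holds by assumption.

\step{3}{Separating the two sequences.}

We run through the pairs $(i,j)$, with $0\leq i<k$ and $0\leq j<l$, in lexicographic order. At the stage $(i,j)$ we arrange that $Z_i\cap T_j=\emptyset$. By (i), an intersection that is empty stays empty at all later stages.

At the beginning of the stage $(i,j)$ we thus have $Z_{i-1}\cap T_j=Z_i\cap T_{j-1}=\emptyset$. The closed set $Z_i\cap T_j$ is therefore contained in
\[
U=M\setminus(Z_{i-1}\cup T_{j-1}),
\]
where $Z_i\cap U$ and $T_j\cap U$ are centers. Apply Lemma \ref{lem:sep} to these two centers.

The first blowup given by the lemma has a center $S$ that is closed in $U$ and contained in $Z_i\cap T_j$. Hence $S$ is closed in $M$, and it lies in both $Z_i\setminus Z_{i-1}$ and $T_j\setminus T_{j-1}$. Steps 1 and 2 transport both sequences to equisingular iterated blowups of $\Bl_SM$.

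By (i), the new open set $U$ is the preimage of the old one, and it contains the new $Z_i\cap T_j$. By (ii), on this open set the new $Z_i$ and $T_j$ are the strict transforms of the old ones. So the same argument applies to the next blowup given by Lemma \ref{lem:sep}. After finitely many blowups, $Z_i$ and $T_j$ are disjoint.

\step{4}{Conclusion.}

At the end of Step 3 we have a variety $M'$ and iterated blowups $M'_k\to M'\leftarrow N'_l$ whose centers lie over disjoint closed subsets of $M'$. Then $M'_k\times_{M'}N'_l$ is an iterated blowup of both $M'_k$ and $N'_l$. By Step 1, these two varieties are iterated blowups of $M_k$ and $N_l$, respectively.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $\psi_1:M_-\dashrightarrow M$ and $\psi_2:M\dashrightarrow M_+$ be birational maps of smooth projective varieties. Assume that they have strong factorizations whose two morphisms to $M$ are equisingular. Then $\psi_2\circ\psi_1$ has a strong factorization.
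\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the two morphisms to $M$.
\end{proof}

This applies to the composition of any two bispecial transformations. By Example \ref{ex:coll} it also applies to $\iota\circ g\circ\iota$, where $\iota$ is the inversion of matrices and $g$ is an arbitrary automorphism of $\PP(\Mat_m)$. For general $g$ this last statement follows from Kleiman's transversality theorem; the corollary covers all special positions as well.

\begin{corollary}\label{cor:three}
Let $X$ be a smooth equalized geometric realization of $\psi$. Assume that, for some $m$, the schemes $\cB(1,m)$ and $\cB(m,r)$ are smooth, and that the two resulting iterated blowups of $\GX_m$ are equisingular. Then $\psi$ has a strong factorization. In particular, $\psi$ has a strong factorization whenever the criticality is at most three.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{thm:broken} applies verbatim to $\cB(1,m)$ and $\cB(m,r)$. They give strong factorizations of $\GX_1\dashrightarrow\GX_m$ and $\GX_m\dashrightarrow\GX_r$, and we apply Corollary \ref{cor:comp}. If $r=3$, take $m=2$. Then $\cB(1,2)=W_1$ and $\cB(2,3)=W_2$ are single blowups of $\GX_2$, so the assumptions hold. If $r\leq2$, there is nothing to prove.
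\end{proof}

\begin{remark}
The blowups produced in Step 3 may have centers inside earlier exceptional divisors, so the resulting strong factorization need not be equisingular. For this reason the argument cannot simply be iterated to reach higher criticality.
\end{remark}

\section{Arbitrary birational transformations}\label{sec:all}

Two varieties are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties that are isomorphic in pairs. A birational map need not extend to a piecewise isomorphism, even when it is a Cremona transformation \cite{LS}. We show that it always does after blowing up.

We use the weak factorization theorem \cite[Theorem~0.1.1]{AKMW}. A birational map of smooth projective varieties that is an isomorphism on an open set $U$ is a composition of blowups and blowdowns of smooth projective varieties, with connected centers disjoint from $U$. The device of placing centers inside the exceptional divisor over a point was used by Paulsen and Schreieder to prescribe Hodge numbers \cite{PS}.

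\begin{theorem}\label{thm:piecewise}
Let $\psi:M_-\dashrightarrow M_+$ be a birational map of smooth projective varieties, restricting to an isomorphism $U_-\to U_+$ of dense open sets. There are iterated blowups $M'_\pm\to M_\pm$, with centers lying over $M_\pm\setminus U_\pm$, such that:
\begin{enumerate}
\item[(1)] $\psi|_{U_-}$ extends to a piecewise isomorphism between $M'_-$ and $M'_+$;
\item[(2)] $M'_-$ and $M'_+$ have isomorphic Chow motives with integral coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\psi$ is not an isomorphism. Then the dimension $n$ is at least two, and both complements $M_\pm\setminus U_\pm$ are nonempty.

\step{1}{A semiring of classes.}

Let $R$ be the product of two commutative semirings: piecewise isomorphism classes of varieties, and isomorphism classes of integral Chow motives. We do not adjoin additive inverses, so an equality in $R$ gives actual isomorphisms.

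A smooth projective variety $V$ has a class $[V]\in R$. Let $\LL\in R$ be the pair formed by the affine line and the Lefschetz motive, so that $[\PP^u]=1+\LL+\dots+\LL^u$. For a connected center $S\subset V$ of codimension $c$ we have
\begin{equation}\label{eq:bl}
[\Bl_SV]=[V]+[S](\LL+\dots+\LL^{c-1}).
\end{equation}
In the first factor this holds because the exceptional divisor is a Zariski locally trivial $\PP^{c-1}$-bundle over $S$. In the second it is Manin's formula \cite{Manin}. For $S$ smooth, projective and connected, of dimension at most $n-2$, we set
\[
b(S)=[S](\LL+\dots+\LL^{n-1-\dim S}).
\]

\step{2}{Blowups that can be performed at any point.}

Consider an iterated blowup of $\PP^{n-1}$ with connected centers $S_1,\dots,S_t$. Given any point of any smooth $n$-fold, we may blow up that point, and then blow up $S_1,\dots,S_t$ inside the successive strict transforms of the exceptional divisor. This adds
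\[
b(\mathrm{point})+b(S_1)+\dots+b(S_t)
\]
to the class of the $n$-fold. Let $\cP\subset R$ be the additive submonoid generated by these elements.

Write $\alpha\sim\gamma$ if $\alpha+p=\gamma+q$ for some $p,q\in\cP$. This is an equivalence relation compatible with addition, and every element of $\cP$ is equivalent to $0$.

\step{3}{We have $b(C)\sim0$ for every smooth projective connected $C$ of dimension $d\leq n-2$.}

We argue by induction on $d$. For $d=0$ we have $b(C)\in\cP$. Let $d\geq1$.

The variety $C$ is birational to a hypersurface of $\PP^{d+1}\subset\PP^{n-1}$. Take an embedded resolution of this subvariety of $\PP^{n-1}$, with smooth strict transform $C_1$. The resolution defines an element $p\in\cP$. The same sequence followed by the blowup of $C_1$ shows that $p+b(C_1)\in\cP$. Hence $b(C_1)\sim0$.

By weak factorization applied to $C\dashrightarrow C_1$, it remains to show that $b(\Bl_SD)\sim b(D)$. Here $D$ is smooth projective of dimension $d$, and $S\subset D$ is a connected center of dimension $e\leq d-2$. Set $u=d-e-1$ and $v=n-d-1$, both positive. By \eqref{eq:bl},
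\[
b(\Bl_SD)=b(D)+\varepsilon,\qquad \varepsilon=[S]\,\LL^2\,[\PP^{u-1}]\,[\PP^{v-1}].
\]
In the semiring of polynomials in $\LL$ with nonnegative coefficients we have
\[
[\PP^u][\PP^v]=[\PP^{u+v}]+\LL\,[\PP^{u-1}][\PP^{v-1}].
\]
Multiplying by $[S]\,\LL$ gives
\[
b(S\times\PP^u)=b(S)+\varepsilon .
\]
The varieties $S\times\PP^u$ and $S$ have dimensions $d-1$ and $e$. By induction $b(S\times\PP^u)\sim0$ and $b(S)\sim0$. Therefore $\varepsilon\sim0$, as required.

\step{4}{Conclusion.}

Identify $U_-$ and $U_+$ with a single variety $U$. For a smooth projective $V$ containing $U$ as a dense open set, let $\langle V\rangle\in R$ be the pair formed by the piecewise class of $V\setminus U$ and the motive of $V$. If $S$ is a connected center of codimension at least two, disjoint from $U$, then
\[
\langle\Bl_SV\rangle=\langle V\rangle+b(S).
\]
Weak factorization and Step 3 give $\langle M_-\rangle\sim\langle M_+\rangle$. That is,
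\[
\langle M_-\rangle+p_-=\langle M_+\rangle+p_+\qquad\text{for some }p_\pm\in\cP.
\]
Write $p_\pm$ as sums of generators of $\cP$, and perform the corresponding blowups of Step 2 one after another, at points outside $U$. We obtain iterated blowups $M'_\pm\to M_\pm$ with $\langle M'_-\rangle=\langle M'_+\rangle$. The two components of this equality are (1) and (2).
\end{proof}

A piecewise isomorphism of irreducible varieties is a birational map on the dense pieces. We thus obtain the last statement of the paper.

\begin{corollary}
Two smooth projective varieties are birational if and only if they have piecewise isomorphic iterated blowups.
\end{corollary}

\end{document}
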